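\documentclass[]{spie}
\usepackage{amsmath,amssymb}
\newcommand{\up}{\uparrow}
\newcommand{\dn}{\downarrow}
\title{Noise-free stored light in the trapped end state at high optical depths}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We present a theory of stored light in a buffer-gas alkali vapor pumped into
its trapped end state. The control field does not couple to this state, so it
drives neither four-wave mixing nor fluorescence. We find the exact maximum
efficiency of such a memory over all pulses, detunings and optical depths.
Pressure broadening holds it below $9\%$ for $^{87}$Rb in 25~torr of nitrogen.
We then show that a transverse beam dressing the excited state removes this
limit and leaves the end state dark. The optimal loss becomes asymptotically
$8\sqrt{\gamma\gamma_u}/W$, where $W$ is the dressing strength and
$\gamma,\gamma_u$ are the optical decoherence rates. The efficiency therefore
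approaches unity with no added noise, in a model that includes all hyperfine
sublevels and Doppler broadening.
\end{abstract}

\section{Introduction}

An ideal three-level ensemble stores and retrieves light with an efficiency that
tends to one at large optical depth~\cite{Gorshkov}. Warm vapors depart from
this ideal. Klein \emph{et al.}~\cite{Klein} studied electromagnetically induced
transparency (EIT) in dense $^{87}$Rb and described three obstacles: radiation
trapping~\cite{Matsko}, four-wave mixing, and pumping into the
$|F,m_F\rangle=|2,2\rangle$ end state. Nitrogen, which they added to quench
fluorescence, made the last of these worse.

Quenching has since been shown to allow good optical pumping at high
density~\cite{Thomas17,Lancor}. Four-wave mixing, which adds noise to the
retrieved light~\cite{Phillips,Lauk,Ji}, can be reduced by absorbing the
idler~\cite{Romanov,Thomas19}, by a cavity~\cite{Nunn}, or by shaping the spin
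wave. The last method has reached $94.6\%$ efficiency with $0.026$ noise photons
per pulse~\cite{Guo}. In all these schemes the control still scatters from the
populated state. Ladder memories avoid this scattering, but store light in a
short-lived excited state~\cite{Kaczmarek,Davidson}.

A ground-state memory can avoid it by starting from the end state, as proposed
by Walther \emph{et al.}~\cite{Walther} (see also Ref.~\citenum{Zhang}).
Vurgaftman and Bashkansky~\cite{Vurgaftman} showed that the Raman amplitudes
through the two excited hyperfine levels then tend to cancel. Buser
\emph{et al.}~\cite{Buser} stored single photons this way in a nitrogen cell,
with $4.7\%$ internal efficiency. The associated four-level model has been
studied numerically~\cite{Rakher,Buser}. To our knowledge, its best possible
efficiency has not been determined.

Here we determine it and then exceed it. Let $\gamma$ be the homogeneous half
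width of the D$_1$ line, $\Delta_e$ the excited hyperfine splitting and $I$ the
nuclear spin. For collinear D$_1$ schemes in which the control does not couple
to the initial state, the supremum of the storage-and-retrieval efficiency is
\begin{equation}
\eta_{\rm bare}=\Big(\sqrt{1+\gamma^2/J^2}-\gamma/J\Big)^4,
\qquad J=\frac{\sqrt{2I}}{2I+1}\,\Delta_e .
\label{bare}
\end{equation}
If a transverse beam also couples the excited level, with strength at most $W$,
to a higher level of half width $\gamma_u$, the supremum obeys
\begin{equation}
1-\eta_{\rm dressed}=\frac{8\sqrt{\gamma\gamma_u}}{W}\,[1+o(1)],
\qquad W\to\infty ,
\label{dressed}
\end{equation}
and the added noise is still zero. Auxiliary dressing has been used before to
compensate Doppler shifts in a ladder memory~\cite{Davidson} and to alter
selection rules in Autler--Townes spectra~\cite{Cinins}. We know of no earlier
use of it for the present purpose. All results below are analytical.

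\section{Theoretical Setup}\label{setup}

We keep all sublevels of three levels with electronic angular momentum $1/2$:
the ground level, the D$_1$ excited level $p$, and an upper level $u$. In Rb
these are $5S_{1/2}$, $5P_{1/2}$ and $6S_{1/2}$. Their states are written
$|\up,m\rangle$, $|p\up,m\rangle$, $|u\up,m\rangle$, and likewise for $\dn$.
The arrow gives the electronic projection on the cell axis $z$, and $m$ gives
the nuclear projection. The states $|\pm\rangle=(|\up\rangle\pm|\dn\rangle)/\sqrt2$
are quantized along $x$.

All atoms start in the end state $|\up,I\rangle$, in a bias magnetic field along
$z$. A $\sigma^+$ control and a weak $\sigma^-$ probe travel together along the
axis. The dressing beam drives $p\to u$ (1324~nm in Rb). It travels along $x$
and is circularly polarized about $x$. In the rotating-wave approximation, the
control and dressing couplings are proportional to
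\begin{equation}
C=\sum_m|p\up,m\rangle\langle\dn,m|,\qquad
V=\sum_m|u+,m\rangle\langle p-,m|+{\rm h.c.}
\end{equation}

We use the one-dimensional Maxwell--Bloch equations, linearized in the probe
$E$~\cite{Gorshkov}. The vector $X$ collects the coherences between the end
state and the sublevels of $p$ and $u$. The vector $S$ collects those with the
other ground sublevels. Both are square-integrable functions of the velocity
$v$. The velocity distribution $f$ is a Maxwellian cut off at an arbitrary fixed
speed, so that all operators are bounded. With $0\le z\le1$ and retarded time $t$,
\begin{equation}
\begin{aligned}
\partial_zE&=i\sqrt D\,\langle g,X\rangle,\\
\partial_tX&=-MX+i\sqrt D\,gE+i\Omega\,CS,\\
\partial_tS&=-M_0S+i\Omega^*C^\dagger X .
\end{aligned}
\label{MB}
\end{equation}
Here $g=\sqrt f\,|p\dn,I\rangle$ and $D=\gamma d$. Without hyperfine structure
and Doppler broadening, the resonant intensity transmission would be $e^{-2d}$.

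The excited-state generator is $M=\Gamma+iH$. The damping $\Gamma$ equals
$\gamma$ on $p$ and $\gamma_u$ on $u$, and includes pressure broadening and
quenching. The matrix $H$ is real and symmetric. It contains the detunings, the
hyperfine, Zeeman and Doppler terms, and $WV$. The ground-state generator is
$M_0=iH_0+\beta(1-\Pi)$. Here $H_0$ contains the hyperfine and Zeeman energies,
$\beta>0$ is the rate of velocity-changing collisions, and $\Pi$ projects onto
$\sqrt f$. Ground-state spin relaxation and diffusion are neglected.
Equations~(\ref{MB}) give
\begin{equation}
\partial_z|E|^2+\partial_t\big(\|X\|^2+\|S\|^2\big)\le-2\langle X,\Gamma X\rangle .
\label{balance}
\end{equation}

A memory cycle consists of writing, a storage interval in which $X$ decays, and
reading in either direction. During the interval we allow any linear operation
on $S$ that does not increase its norm. The efficiency $\eta$ is the output
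energy during reading divided by the input energy. It is at most the product of
the best writing and reading efficiencies, $\eta_w$ and $\eta_r$. The suprema in
Eqs.~(\ref{bare}) and (\ref{dressed}) run over the input pulse, $\Omega(z,t)$,
the detunings, $d$, and these operations.

\section{Absence of four-wave mixing and fluorescence}

Both $C$ and $V$ annihilate the end state. With no probe present, the state in
which every atom is in $|\up,I\rangle$ and every unoccupied field mode is in
vacuum is therefore stationary. This holds for any density, cell shape and laser
power. No idler is generated, and no fluorescence is emitted that could be
trapped. Radiation trapping is thus a problem only for preparing the state,
which is where nitrogen and a narrow cell are useful~\cite{Klein,Thomas17,Lancor}.

For the same reason, the operator form of Eqs.~(\ref{MB}) contains only
annihilation operators and vacuum Langevin forces. The retrieved mode is
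$\sqrt\eta\,\hat a_{\rm in}+\sqrt{1-\eta}\,\hat a_{\rm vac}$. This is what we
mean by zero added noise.

No other collinear D$_1$ arrangement has a dark initial state. For a transverse
polarization, the D$_1$ dipole operator is proportional to
$\epsilon_+\sigma_++\epsilon_-\sigma_-$, acting on the electron alone. It has a
null vector only for circular light, which we may take to be $\sigma^+$. The dark
states are then $|\up\rangle|\chi\rangle$, with any nuclear state $\chi$.

For such a state to be stationary, the ground-state Hamiltonian must generate no
$\dn$ component. This requires $(I_++\kappa)\chi=0$, where the constant $\kappa$
is proportional to the transverse magnetic field. Since $I_+$ is nilpotent,
$\kappa=0$ and $\chi=|I\rangle$. A collinear probe couples to this state only
through its $\sigma^-$ component. Apart from its mirror image, the arrangement
of Sec.~\ref{setup} is thus the only one.

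\section{Stored light with a weak control field}\label{weak}

Both of our constructions use a weak constant control and backward retrieval.
We first find their efficiency for a general $M$, extending the three-level
calculation of Ref.~\citenum{Gorshkov}.

Tune the control to two-photon resonance with one ground sublevel $|s\rangle$,
and put $s_0=\sqrt f\,|s\rangle$. Then $M_0s_0=M_0^\dagger s_0=0$. The bias field
lifts the Zeeman degeneracy, so $M_0$ is invertible on the complement of $s_0$.
Let $c=Cs_0$, normalized by rescaling $\Omega$. With $R=M^{-1}$, define
\begin{equation}
a=\langle g,Rg\rangle,\qquad b=\langle g,Rc\rangle=\langle c,Rg\rangle,\qquad
h=\langle c,Rc\rangle .
\end{equation}
The two expressions for $b$ agree because $M$ is symmetric and $g,c$ are real.
Primes will denote real parts. For $b\ne0$, set
\begin{equation}
\rho^2=\frac{a'h'-b'^2}{|b|^2},\qquad d_e=\frac{D|b|^2}{h'} .
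\label{rho}
\end{equation}
Since $R+R^\dagger=2R^\dagger\Gamma R$, the numerator $a'h'-b'^2$ is the Gram
determinant of $\Gamma^{1/2}Rg$ and $\Gamma^{1/2}Rc$.

We show that the attainable efficiency is at least $\lambda^2$, where $\lambda$
is the largest eigenvalue of
\begin{equation}
K_\rho(y,y')=\tfrac12\,e^{-(1/2+\rho^2)(y+y')}\,I_0\big(\sqrt{yy'}\big),
\qquad 0<y,y'<d_e .
\label{kernel}
\end{equation}

\subsection{Writing and reading}

Take $\Omega>0$ and an input $E(0,t)=\Omega F(-\Omega^2t)$ for $t<0$. The scaling
preserves the norm of $F\in L^2(0,\infty)$. For $F(\tau)=e^{-s\tau}$ with $s>0$,
every amplitude is proportional to $e^{s\Omega^2t}$. Eliminating $S$ gives
\begin{equation}
\big[s\Omega^2+M+\Omega^2C(s\Omega^2+M_0)^{-1}C^\dagger\big]X=i\sqrt D\,gE .
\label{elim}
\end{equation}
The Hermitian part of the bracket is at least $\min(\gamma,\gamma_u)$. As
$\Omega\to0$, the bracket tends in norm to $M+cc^\dagger/s$. Its inverse
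therefore tends to $R_s=R-Rcc^\dagger R/(s+h)$, for which
\[
\langle g,R_sg\rangle=a-\frac{b^2}{s+h},\qquad
\langle c,R_sg\rangle=\langle g,R_sc\rangle=\frac{sb}{s+h}.
\]
At $t=0$ we have $X=O(\Omega)$, and the part of $S$ orthogonal to $s_0$ is
$O(\Omega^2)$. The $s_0$ component tends, uniformly in $z$, to
\begin{equation}
\psi_s(z)=-\frac{\sqrt D\,b}{s+h}\exp\Big[-Dz\Big(a-\frac{b^2}{s+h}\Big)\Big]
=\int_0^\infty e^{-s\tau}B(\tau,z)\,d\tau ,
\end{equation}
where
\begin{equation}
B(\tau,z)=-\sqrt D\,b\,e^{-Daz-h\tau}I_0\big(2b\sqrt{Dz\tau}\big).
\end{equation}

For backward reading, start from $S=\psi(z)s_0$ and take the Laplace transform of
Eqs.~(\ref{MB}) at $s\Omega^2$. The bracket of Eq.~(\ref{elim}) appears again, now
with the additional source $ic\psi/(s\Omega)$. The sign of the axial Doppler
shift is reversed, which has no effect because $f$ is symmetric. Integrating over
$z$ shows that the Laplace transform of the scaled output
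$E(0,\tau/\Omega^2)/\Omega$ tends to $\int_0^1\psi_s\psi\,dz$.

By Eq.~(\ref{balance}), the writing and reading maps are contractions. The
exponentials span a dense subspace of $L^2(0,\infty)$. Hence writing converges
strongly to the integral operator $B^T$, and reading converges weakly to $B$.
If the spin wave is multiplied by a phase $U(z)$ during storage, the output
converges weakly to $BUB^TF$. The norm is lower semicontinuous under weak
convergence, so the limiting output energy is at least $\|BUB^TF\|^2$.

\subsection{Efficiency}

We use the standard integral~\cite{GR}, valid for $q>0$,
\begin{equation}
\int_0^\infty e^{-q\tau}I_0(2\mu\sqrt\tau)\,I_0(2\nu\sqrt\tau)\,d\tau
=q^{-1}e^{(\mu^2+\nu^2)/q}I_0(2\mu\nu/q).
\label{weber}
\end{equation}
It also gives the kernel of $B^\dagger B$ once we note that
\[
D\Big(a-\frac{b^2}{2h'}\Big)=\big(\tfrac12+\rho^2\big)d_e+i\phi
\]
with $\phi$ real. We find $B=B_0e^{-i\phi z}$, where $B_0^\dagger B_0$ has the
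real kernel $d_eK_\rho(d_ez,d_ez')$.

Choose $U=e^{2i\phi z}$. A pulsed magnetic field gradient imprints such a linear
phase, as in gradient echo memories~\cite{Hosseini}. The same pulse can cancel
the hyperfine wave-vector mismatch of backward retrieval. Then
$BUB^T=B_0B_0^T$. Let $\varphi$ be the real normalized eigenvector of
$B_0^\dagger B_0$ with eigenvalue $\lambda$. The unit input
$F=(B_0\varphi)^*/\sqrt\lambda$ is stored as $\sqrt\lambda\,\varphi$, up to the
linear phase, and is retrieved with energy $\lambda^2$. This proves the claim.

Two bounds on $\lambda$ will be needed. The kernel $K_0$ is the three-level
retrieval kernel at optical depth $d_e$. The square of its largest eigenvalue is
the optimal three-level efficiency $\eta_3(d_e)$, which is approximately
$1-5.8/d_e$ at large depth~\cite{Gorshkov}. Since
$K_\rho\ge e^{-2\rho^2d_e}K_0$ pointwise,
\begin{equation}
\lambda^2\ge e^{-4\rho^2d_e}\,\eta_3(d_e).
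\label{low1}
\end{equation}

For the second bound, take any $r>0$ with $r\ge\rho$. Then $K_\rho\ge K_r$
pointwise. On the half line, $K_r$ is a positive semidefinite operator, as the
power series of $I_0$ shows. By Eq.~(\ref{weber}) with $\nu=0$, it has the
eigenfunction $e^{-\sigma y}$, where $\sigma=r\sqrt{1+r^2}$, with eigenvalue
$(\sqrt{1+r^2}-r)^2$. (This is the leading term of the classical Hille--Hardy
expansion.) Thus $K_r$ dominates this eigenvalue times the projector onto the
eigenfunction. A fraction $1-e^{-2\sigma d_e}$ of the squared norm of the
eigenfunction lies in $(0,d_e)$. Restricting to that interval gives
\begin{equation}
\lambda^2\ge\big(\sqrt{1+r^2}-r\big)^4\big(1-e^{-2rd_e}\big)^2
\qquad\text{for every }r\ge\rho .
\label{low2}
\end{equation}

\section{Efficiency limit without dressing}

For $W=0$, conservation of angular momentum about $z$ restricts the light to the
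path
\[
|\up,I\rangle\ \overset{\rm probe}{\longleftrightarrow}\ |p\dn,I\rangle\
\overset{J}{\longleftrightarrow}\ |p\up,I-1\rangle\
\overset{\rm control}{\longleftrightarrow}\ |\dn,I-1\rangle .
\]
Other excited sublevels belong to decoupled blocks that do not radiate into the
probe. The middle link is the hyperfine matrix element $J$ of Eq.~(\ref{bare}).
The excitation has to wait in the excited state for this nuclear spin flip, and
it decoheres while it waits.

Let $x_\dn^2$ and $x_\up^2$ be the squared norms of the two excited amplitudes,
integrated over $z$ and $t$. Consider reading a spin wave of unit norm. The
control does not act on $|p\dn,I\rangle$, so this amplitude is fed only through
$J$. Its energy balance and the Cauchy--Schwarz inequality give the first of the
following inequalities. Equation~(\ref{balance}) gives the second:
\begin{equation}
\eta_r+2\gamma x_\dn^2\le2Jx_\dn x_\up,\qquad
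2\gamma(x_\dn^2+x_\up^2)\le1-\eta_r .
\label{flux}
\end{equation}
Detunings and Doppler shifts do not enter either inequality.

Put $\eta_*=(\sqrt{1+\gamma^2/J^2}-\gamma/J)^2$, which satisfies
$(1-\eta_*)J=2\gamma\sqrt{\eta_*}$. Then
\[
(1-\eta_*)(\eta_r+2\gamma x_\dn^2)\le4\gamma\sqrt{\eta_*}\,x_\dn x_\up
\le2\gamma(x_\dn^2+\eta_*x_\up^2).
\]
Rearranging gives
$(1-\eta_*)\eta_r\le2\gamma\eta_*(x_\dn^2+x_\up^2)\le\eta_*(1-\eta_r)$, so
$\eta_r\le\eta_*$. For writing, take the joint balance of $S$ and
$|p\up,I-1\rangle$, which are also fed only through $J$. This gives
Eq.~(\ref{flux}) for $\eta_w$, with $x_\dn$ and $x_\up$ exchanged. Hence
$\eta\le\eta_*^2$ for every protocol.

To approach this bound, store in $|F=I-\frac12,m_F=I-\frac32\rangle$, so that
$c=\sqrt f\,|p\up,I-1\rangle$. Write $M=i\delta+N$, where $\delta$ is the
one-photon detuning. Then $R=(i\delta)^{-1}+N\delta^{-2}+O(\delta^{-3})$. Since
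$\langle g,c\rangle=0$ and $\langle g,Nc\rangle=iJ$,
\[
a',\,h'=\gamma\delta^{-2}+O(\delta^{-3}),\qquad b=iJ\delta^{-2}+O(\delta^{-3}).
\]
Therefore $\rho\to\gamma/J$ and $d_e\sim dJ^2/\delta^2$ at large $\delta$. Taking
$d\to\infty$ and then $\delta\to\infty$ in Eq.~(\ref{low2}) proves
Eq.~(\ref{bare}).

Without Doppler broadening, $R$ is a $2\times2$ matrix. Then
$a'h'-b'^2=\gamma^2|\det R|^2$ and $|b|=J|\det R|$, so $\rho=\gamma/J$ at every
detuning. The cancellation found in Ref.~\citenum{Vurgaftman} thus reduces only
$d_e$, and a higher density can compensate for it. No density can compensate for
the ratio $\gamma/J$, which grows with the nitrogen pressure.

\section{Effects of excited-state dressing}

The dressing beam opens a path that needs no nuclear spin flip:
\[
|\up,I\rangle\ \overset{\rm probe}{\longleftrightarrow}\ |p\dn,I\rangle\
\longleftrightarrow\ |u+,I\rangle\ \longleftrightarrow\ |p\up,I\rangle\
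\overset{\rm control}{\longleftrightarrow}\ |\dn,I\rangle .
\]
Each middle link has strength $W/\sqrt2$. Equivalently, the beam shifts
$|p-\rangle$ away and leaves the single excited state $|p+\rangle$, which couples
to both probe and control. One dressing photon is absorbed and one is emitted, so
the spin wave gains no momentum.

We store in $|F=I-\frac12,m_F=I-\frac12\rangle$, which is $|1,1\rangle$ in
$^{87}$Rb. Then $c=\sqrt f\,|p\up,I\rangle$. This coherence is an end resonance,
for which spin-exchange broadening is suppressed at full polarization~\cite{Jau}.

\subsection{Upper bound}

Let $x_\dn,x_\up,x_u$ be the space--time norms of the $p\dn$, $p\up$ and $u$
parts of $X$, with all nuclear states included. The hyperfine coupling between
$p\dn$ and $p\up$ has norm at most $\Delta_e/2$. The coupling of either to $u$
has norm at most $W/\sqrt2$, even if the dressing varies in space and time. For
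reading, the energy balances of $p\dn$ alone and of $p\dn$ together with $u$ give
\[
\eta_r\le\sqrt2\,Wx_\dn x_u+\Delta_ex_\dn x_\up,\qquad
\eta_r\le\sqrt2\,Wx_\up x_u+\Delta_ex_\dn x_\up .
\]
With $x^2=x_\dn^2+x_\up^2$, their sum gives $2\eta_r\le2Wxx_u+\Delta_ex^2$.
Equation~(\ref{balance}) gives $1-\eta_r\ge2\gamma x^2+2\gamma_ux_u^2$. This is
at least $4\sqrt{\gamma\gamma_u}\,xx_u$, and also at least $2\gamma x^2$. Hence
$\eta_r\le Q(1-\eta_r)$, with $Q$ as defined below.

For writing, the balances of $S$ with $p\up$, and of $S$ with $p\up$ and $u$,
give the same two inequalities. Every protocol therefore obeys
\begin{equation}
\eta\le\Big(\frac{Q}{1+Q}\Big)^2,\qquad
Q=\frac{W}{4\sqrt{\gamma\gamma_u}}+\frac{\Delta_e}{4\gamma}.
\label{upper}
\end{equation}

\subsection{Attaining the bound}

Make the dressing resonant and detune the probe by $\epsilon W$, with
$0<\epsilon\le\frac12$. Then $M=iW(\epsilon+V)+N$. The operator $N$ contains the
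damping and the hyperfine, Zeeman and Doppler terms. Its norm $n$ does not depend
on $W$. Since $V$ has eigenvalues $0$ and $\pm1$, the operator
$R_0=[iW(\epsilon+V)]^{-1}$ has norm $1/(\epsilon W)$. At fixed $\epsilon$ we
therefore have $R=R_0+O(W^{-2})$.

Put $\xi_\pm=\sqrt f\,|p\pm,I\rangle$ and $\zeta=\sqrt f\,|u+,I\rangle$. Then
$c=(\xi_++\xi_-)/\sqrt2$, $g=(\xi_+-\xi_-)/\sqrt2$, and
\begin{equation}
R_0\xi_+=\frac{\xi_+}{i\epsilon W},\qquad
R_0\xi_-=\frac{\zeta-\epsilon\xi_-}{iW(1-\epsilon^2)},\qquad
b_0\equiv\langle g,R_0c\rangle=\frac1{2iW\epsilon(1-\epsilon^2)} .
\label{R0}
\end{equation}
The Gram determinant in Eq.~(\ref{rho}) is unchanged when $(g,c)$ is replaced by
$(\xi_+,\xi_-)$. The vectors $\Gamma^{1/2}R_0\xi_\pm$ are orthogonal, with
squared norms
\[
\frac{\gamma}{\epsilon^2W^2}\qquad\text{and}\qquad
\frac{\gamma_u+\epsilon^2\gamma}{(1-\epsilon^2)^2W^2}.
\]
To leading order, $h'$ is the mean of these two quantities. As $W\to\infty$,
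\begin{equation}
W\rho\to2\sqrt{\gamma(\gamma_u+\epsilon^2\gamma)},\qquad
\frac{d_e}{d}\to
\frac{\gamma}{2[\gamma(1-\epsilon^2)^2+\epsilon^2(\gamma_u+\epsilon^2\gamma)]}.
\label{asym}
\end{equation}

Choose $d$ so that $d_e=\rho^{-1}\ln(1/\rho)$. Equation~(\ref{low2}) with
$r=\rho$ then gives an attainable efficiency of at least $1-4\rho-O(\rho^2)$.
Since $\epsilon$ can be arbitrarily small,
\[
\limsup_{W\to\infty}W(1-\eta_{\rm dressed})\le8\sqrt{\gamma\gamma_u}.
\]
Equation~(\ref{upper}) gives the reverse inequality for the lower limit. This
proves Eq.~(\ref{dressed}).

At fixed $d$, Eqs.~(\ref{low1}) and (\ref{asym}) show that efficiencies
arbitrarily close to $\eta_3(d/2)$ are attainable with strong enough dressing.
The multilevel vapor then performs as well as an ideal three-level medium of half
the optical depth, at any buffer gas pressure.

\subsection{Finite dressing strength}

An explicit guarantee follows for $\epsilon=\frac12$. Put $k=2n/W$ and
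$\gamma_+=\max(\gamma,\gamma_u)$, and suppose $k<6/13$. From
$R=(1+R_0N)^{-1}R_0$ we have $\|R\xi\|\le\|R_0\xi\|/(1-k)$ for every vector
$\xi$. Equation~(\ref{R0}) gives
\[
\|R_0\xi_+\|\,\|R_0\xi_-\|=\frac{4\sqrt5}{3W^2},\qquad
\|R_0g\|^2=\|R_0c\|^2=\frac{28}{9W^2},\qquad |b_0|=\frac4{3W}.
\]
Using $R=R_0-R_0NR$ and $R_0^\dagger=-R_0$,
\[
|b|\ge\frac4{3W}-\frac{28\,n}{9W^2(1-k)}=\frac4{3W}\,\frac{1-13k/6}{1-k}.
\]
The Gram determinant is at most $\gamma_+^2\|R\xi_+\|^2\|R\xi_-\|^2$, and
$h'\le\gamma_+\|Rc\|^2$. Therefore
\begin{equation}
\rho\le\frac{\sqrt5\,\gamma_+}{W(1-k)(1-13k/6)},\qquad
d_e\ge\frac{4\gamma}{7\gamma_+}\,(1-13k/6)^2\,d .
\label{finite}
\end{equation}

\section{Comparison of bare and dressed nitrogen cells}

For $^{87}$Rb, $\Delta_e/2\pi=815$~MHz and $J/2\pi=353$~MHz. Nitrogen broadens
the D$_1$ line by about 18~MHz/torr in full width near 350~K~\cite{Romalis}. We
take $\gamma/2\pi=230$~MHz for the 25~torr cell of Ref.~\citenum{Klein} and
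48~MHz for the 5~torr cell of Ref.~\citenum{Buser}. The former, 15~cm long and
fully polarized at a density of $1.1\times10^{12}$~cm$^{-3}$, would have
$d\approx200$. For this illustration we assume $\gamma_u=\gamma$;
Eq.~(\ref{finite}) covers other values.

Measure the detunings from the midpoints of the hyperfine doublets. The
contributions to $n/2\pi$ are then at most 0.81~GHz from hyperfine structure,
0.23~GHz from damping, 0.1~GHz from a bias field below 70~G, and 1.35~GHz from
Doppler shifts cut off at five standard deviations. Thus $n/2\pi<2.5$~GHz. For
$W/2\pi=30$~GHz we have $k\le1/6$, and Eq.~(\ref{finite}) gives
$\rho\le4.2\,\gamma/W$ and $d_e\ge0.233\,d$. Table~\ref{tab} lists the resulting
bounds.

\begin{table}[h]
\centering
\caption{Bounds on the efficiency of noise-free storage and retrieval in the
model. The dressed columns use $W/2\pi=30$~GHz and $\gamma_u=\gamma$. The
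attainable values follow from Eq.~(\ref{low2}) with $r=0.04$ and $r=0.007$,
respectively.}
\label{tab}
\begin{tabular}{cccc}
\hline
N$_2$ pressure & Bare, any $d$ [Eq.~(\ref{bare})] & Dressed, attainable &
Dressed, any $d$ [Eq.~(\ref{upper})]\\
\hline
25 torr & $\le8.7\%$ & $\ge81\%$ at $d=200$ & $\le94.3\%$\\
5 torr & $\le58.2\%$ & $\ge96.9\%$ at $d=2000$ & $\le98.8\%$\\
\hline
\end{tabular}
\end{table}

The main cost is dressing intensity. The $5P_{1/2}$--$6S_{1/2}$ reduced dipole
matrix element is about $4.1\,ea_0$~\cite{Safronova}, so the intensity is about
$0.6$~kW/cm$^2$ times $(W/2\pi\,{\rm GHz})^2$. The tabulated case needs
0.5~MW/cm$^2$ during writing and reading. This is about 3~kW of peak power over a
$5\times0.1$~mm sheet, so a short dense cell would be the practical choice.

The upper bounds hold for pulses of any duration. The attainable values are
limits of long pulses, and we have not derived a bandwidth. A real cell will also
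have some noise from effects outside the model. These include imperfect
preparation and polarization, ground-state relaxation, and collision-induced
absorption by the end state~\cite{Lancor2}. The dressing beam also produces a
small ground-state light shift, and a two-photon coupling through $5P_{3/2}$. We
estimate the relative amplitude of the latter as $W$ divided by the
fine-structure splitting, or $4\times10^{-3}$ here. Finally, $W$ must stay below
the inverse collision duration for constant damping rates to apply.

\section{Conclusions}

The trapped end state, an obstacle in conventional EIT storage, supports a
collinear ground-state memory with no four-wave mixing and no control-induced
fluorescence. With polarization selection alone, its optimal efficiency is
exactly Eq.~(\ref{bare}). The nitrogen that suppresses radiation trapping then
imposes a loss that no pulse shape or optical depth can remove. A transverse
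dressing beam lifts this limit and keeps the end state dark. The optimal loss
falls as $8\sqrt{\gamma\gamma_u}/W$, so the efficiency approaches unity at high
optical depth with no added noise. The bandwidth of the dressed memory and its
sensitivity to imperfect pumping remain to be determined.

\end{document}
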